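\documentclass[tbtags]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dop}{\mathcal{D}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ds}{$\mathscr{D}$-}
\newcommand{\Ls}{$\mathscr{L}$-}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\trn}{\mathsf{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\de}{\partial}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
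\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the estimates for semimonotone Nash systems]{A short proof of the a priori estimates for nonsymmetric Nash systems with semimonotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cirant and Redaelli proved that, if the costs of an $N$-player differential game are semimonotone and their derivatives scale as in a Mean Field Game, then the solution of the closed-loop Nash system inherits both properties, uniformly in $N$. We give a short, self-contained proof of this theorem, for general Hamiltonians, with common noise, and for both notions of semimonotonicity. All the derivative estimates come from one gradient bound for vector-valued linear equations. The Lipschitz bound on which they rest comes from one application of the maximum principle to a matrix Riccati equation.
\end{abstract}

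\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the backward parabolic system
\begin{equation}\label{NS}
\begin{dcases}
-\de_t u^i - \tr\bigl((\sigma\I+\beta\J)D^2u^i\bigr) + H^i(x^i,D_iu^i) + \sum_{j\neq i} D_pH^j(x^j,D_ju^j)\cdot D_ju^i = f^i,\\
u^i(T,\cdot) = g^i,
\end{dcases}
\end{equation}
where $1\leq i\leq N$, $t\in[0,T]$ and $x=(x^1,\dots,x^N)\in(\R^d)^N$. Here $\sigma>0$, $\beta\geq0$, $\I$ is the identity of $\R^{Nd}$, and $\J$ is the $N\times N$ block matrix with all blocks equal to the identity of $\R^d$. The $u^i$ are the value functions of a closed-loop Nash equilibrium. Player $i$ steers the state $x^i$, has Hamiltonian $H^i$, and pays a running cost $f^i$ and a final cost $g^i$. The parameters $\sigma$ and $\beta$ measure the individual and the common noise.

The main theorem of Cirant and Redaelli \cite[Theorem~3.8]{CR} bounds derivatives of $u^i$ up to the third order, uniformly in $N$ and with no symmetry among the players. It states, for instance, that $D_ju^i=O(1/N)$ for $j\neq i$. Our purpose is to give a simpler proof of it.

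\subsection{Monotonicity and earlier work}
For symmetric players, the limit $N\to\infty$ is a Mean Field Game \cite{LL}. Convergence was proved in \cite{CDLL} by means of a smooth solution of the Master Equation, which avoids estimating \eqref{NS} directly. Direct estimates were obtained in \cite{CRlq} for linear-quadratic games, and then in \cite{CR} for data that are close to being monotone, in either the displacement or the Lasry--Lions sense.

The proof in \cite[Sections~4--6 and~9]{CR} starts with quadratic Hamiltonians. Assuming a one-sided Lipschitz bound on the drift, it derives a chain of estimates by two arguments of doubling of variables, a Bernstein computation and several iterations over short time intervals. Each kind of semimonotonicity is then propagated by its own coupling argument. For general Hamiltonians the chain is revisited, and a two-sided bound is propagated as well.

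Cirant, Jackson and Redaelli \cite{CJR} simplified this scheme and obtained related bounds for more general interactions. They first estimate a second nonlinear system, the Pontryagin system of the open-loop game, and then treat the derivatives of \eqref{NS} as a perturbation of it. Jackson and M\'esz\'aros \cite{JM1,JM2} followed this route for symmetric games of controls, and reached third-order estimates for smoother, displacement semimonotone data.

\subsection{The estimates}
We work with the Jacobian matrix $A$ of the vector field $(D_iu^i)_{1\leq i\leq N}$, and with its off-diagonal part $O$. The matrix $A$ solves a Riccati equation up to an error, and $O$ solves an equation of the same form. As in \cite{CR}, we use a continuity argument in two steps.
\begin{enumerate}
\item Suppose that the operator norm of $A$ is at most $K$. The equilibrium diffusion then smooths \emph{vector-valued} functions in the Frobenius norm, with a constant that depends on neither the dimension of the domain nor that of the target (Lemma~\ref{lem:lin}). We apply this to the whole vector $(D_ju^i)_{j\neq i}$ and to the whole matrix $O$, and find that the error is of order $N^{-1/2}$. The equations for single columns and entries can then be estimated one at a time, by the same lemma.
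\item Let $S=A$ in the displacement case and $S=O$ in the Lasry--Lions case. For an explicit function $m$ and constants $\eps,c$, all independent of $K$, the maximum principle gives
\[
\eps e^{-c(T-t)}A^\trn A\leq S+m(t)\I .
\]
The left-hand side is quadratic in $A$ and the right-hand side is affine. Hence $A$ is bounded independently of $K$, and the argument closes.
\end{enumerate}
This proof needs no doubling of variables, no iteration in time and no auxiliary game, and it deals with general Hamiltonians from the start.

\subsection{Further remarks}
Several ingredients are borrowed. Lemma~\ref{lem:lin} is a vector-valued counterpart of \cite[Lemma~4.1]{CR}, and its proof is the Bakry--\'Emery argument for the reverse Poincar\'e inequality \cite[Section~4.7]{BGL}. The auxiliary function of step~(2) was used by Bertucci, Lasry and Lions \cite{BLL} for master equations on a finite state space, and goes back to Lions' lectures at the Coll\`ege de France. Monotonicity is also turned into a Lipschitz bound along the linearised flow in \cite{GMMZ}. Regarding the closed-loop terms as a small error is an idea of \cite{CR,CJR}, and Lemma~\ref{lem:diag} is the energy argument of \cite[Proposition~6.4]{CR}. What we add is the vector-valued treatment of the error in step~(1), and the use of the equation for $O$ to bring both cases under step~(2). Everything is proved below, apart from textbook facts on stochastic differential equations.

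As a by-product, the smallness condition is explicit, and in the Lasry--Lions case the Hamiltonians need only be convex in $p$, rather than strongly convex. We do not revisit the large population limits that \cite{CR} deduces from the theorem, nor the more general interactions of \cite{CJR}.

\section{Notation}

\subsection{Vectors and matrices}
We write $(x^{-i},y^i)$ for the vector $x$ with $x^i$ replaced by $y^i$. An $Nd\times Nd$ matrix $M$ is seen as an array of $d\times d$ blocks $M_{ik}$, with block rows $M_{i\bullet}$ and block columns $M_{\bullet k}$. If $M$ is block diagonal, then $M_i\defeq M_{ii}$. Inequalities between square matrices, symmetric or not, refer to their quadratic forms.

\subsection{Derivatives}
The derivatives in $x$ and $x^k$ are $D$ and $D_k$. For a vector-valued map $w$, $Dw$ is the Jacobian matrix. Given $h=(h^i)_{1\leq i\leq N}$, we let $A^h$ be the Jacobian matrix of $(D_ih^i)_{1\leq i\leq N}$, and we split it into its block diagonal part $V^h$ and its off-diagonal part $O^h$:
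\[
A^h_{ik}\defeq D_k(D_ih^i),\qquad A^h=V^h+O^h .
\]
A map $w$ is called \emph{regular} if $w$, $\de_tw$, $Dw$ and $D^2w$ are bounded and continuous.

\subsection{Norms}
The symbol $|\cdot|$ is the Euclidean (Frobenius) norm of a vector, matrix or tensor, and $|\cdot|_\op$ is the operator norm. We often use that $|MM'|$ is at most $|M|_\op|M'|$ and at most $|M||M'|_\op$. Finally, $\norm{w}$ is the supremum of $|w|$ over all its variables, and
\[
\norm{w}_1\defeq\norm{w}+\norm{Dw}.
\]

\section{The main result}

\subsection{The two notions of semimonotonicity}

\begin{defn}[\cite{CR}]
For $h\colon(\R^d)^N\to\R^N$ of class $C^2$, set
\begin{align*}
\Dop[h](x,y)&\defeq\sum_i\bigl(D_ih^i(x)-D_ih^i(y)\bigr)\cdot(x^i-y^i),\\
\Lop[h](x,y)&\defeq\sum_i\bigl(h^i(x)-h^i(x^{-i},y^i)-h^i(y^{-i},x^i)+h^i(y)\bigr).
\end{align*}
Given $M\geq0$, the map $h$ is \emph{$M$-\Ds semimonotone} if $\Dop[h](x,y)\geq-M|x-y|^2$ for all $x,y$. It is \emph{$M$-\Ls semimonotone} if the same holds for $\Lop[h]$.
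\end{defn}

With $\xi=x-y$ and $z_s=y+s\xi$, we have
\begin{equation}\label{ftc}
\Dop[h](x,y)=\int_0^1\xi\cdot A^h(z_s)\xi\,\di s,\qquad
\Lop[h](x,y)=\int_0^1\!\!\int_0^1\sum_{i\neq k}\xi^i\cdot O^h_{ik}(z_{s'}^{-i},z_s^i)\,\xi^k\,\di s\,\di s'.
\end{equation}
Letting $x\to y$, we see that $M$-\Ds semimonotonicity is equivalent to $A^h\geq-M\I$, and that $M$-\Ls semimonotonicity implies $O^h\geq-M\I$.

\subsection{Estimates on the Nash system}
We keep the setting of \cite{CR}. The $H^i$ are $C^3$, while the $f^i$ are $C^2$ and the $g^i$ are $C^4$, with bounded derivatives. A \emph{solution} of \eqref{NS} is a classical one, $C^1$ in time and $C^4$ in space, whose space derivatives of orders one to four are bounded and continuous, with $D^2u^i$ uniformly continuous. These qualitative bounds may depend on $N$. The constants in the following assumptions do not.

\begin{itemize}[align=left,topsep=6pt,itemsep=4pt]
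\item[\textbf{(MF)}] There is $L>0$ such that, for $h\in\{f,g\}$ and all $i$,
\[
\norm{D_ih^i}+\norm{D^2_{ii}h^i}\leq L,\qquad \max_{k\neq i}\norm{D_kh^i}\leq\frac LN,\qquad \sum_{k\neq i}\norm{D^2_{ik}h^k}^2\leq\frac{L^2}N,
\]
and moreover
\[
\sum_{k}\norm{D(D_ig^k)}^2\leq L^2,\qquad \sum_{k\neq i}\norm{D(D_kg^i)}^2\leq\frac{L^2}N,\qquad \sum_{j,k:\,j\neq k}\norm{D(D^2_{kj}g^j)}^2\leq L^2.
\]
\item[\textbf{(DS)}] For $h\in\{f,g\}$, $h$ is $M_h$-\Ds semimonotone.
\item[\textbf{(LS)}] For $h\in\{f,g\}$, $h$ is $M_h$-\Ls semimonotone.
\item[\textbf{(H0)}] There is $C_H>0$ such that $|D_xH^i|,|D^2H^i|,|D^3H^i|\leq C_H$ and $|D_pH^i|\leq C_H(1+|p|)$.
\item[\textbf{(H1)}] There is $\lambda_H>0$ such that, with $\delta$ denoting the increment between any two points $(x,p)$ and $(\bar x,\bar p)$ of $\R^d\times\R^d$,
\[
-\delta(D_xH^i)\cdot\delta x+\delta(D_pH^i)\cdot\delta p\geq\lambda_H|\delta(D_pH^i)|^2 .
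\]
\item[\textbf{(H1$'$)}] Each $H^i$ is convex in $p$.
\end{itemize}
These are the assumptions of \cite{CR}, with $L=\max\{L_f,L_g,L_f^2,L_g^2\}$ in the notation used there, except that our (H1$'$) is weaker. We call (DS)--(H1) the \emph{\Ds case} and (LS)--(H1$'$) the \emph{\Ls case}. With $c_0\defeq C_H+L+1$ and $\ell\defeq L+2c_0T$, we set
\[
(\lambda,\gamma)\defeq
\begin{cases}
(\lambda_H,\,0)&\text{in the \Ds case},\\
\bigl(C_H^{-1},\ C_H(1+\ell+C_H\ell^2/\sigma)\bigr)&\text{in the \Ls case}.
\end{cases}
\]
A constant is \emph{structural} if it depends only on $d,\sigma,T,L,C_H,\lambda,M_f$ and $M_g$.

\begin{thm}[Estimates on the Nash system]\label{thm:main}
Assume \textup{(MF)}, \textup{(H0)}, and either \textup{(DS)--(H1)} or \textup{(LS)--(H1$'$)}. Suppose that
\begin{equation}\label{small}
T(M_g+TM_f)\,e^{2\gamma T}<\lambda .
\end{equation}
Then there are structural constants $C$ and $N_*$ such that, for $N\geq N_*$, every solution of \eqref{NS} satisfies
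\begin{gather}
\label{est1}
\max_i\biggl(\max_{j\neq i}\norm{D_ju^i}+\Bigl\lVert\sum_{j\neq i}|D^2_{ij}u^j|^2\Bigr\rVert+\sum_{j\neq i}\norm{D(D_ju^i)}^2\biggr)\leq\frac CN,\\
\label{est2}
\max_i\norm{Du^i}+\max_i\sum_j\norm{D(D_iu^j)}^2+\sum_{i,j:\,i\neq j}\norm{D(D^2_{ij}u^j)}^2\leq C.
\end{gather}
Moreover, for every $t\in[0,T]$, $u(t,\cdot)$ is $C$-\Ds semimonotone in the \Ds case and $C$-\Ls semimonotone in the \Ls case.
\end{thm}

\begin{rmk}
The constant $\gamma$ is nondecreasing in $T$ and does not involve $M_f$ or $M_g$. Thus \eqref{small} holds for any $T$ if $M_f$ and $M_g$ are small, and for any $M_f$ and $M_g$ if $T$ is small. These are the two regimes of \cite[Theorem~3.8]{CR}. For quadratic Hamiltonians, \cite{CR} also finds the explicit value $1/(2T)$ for the semimonotonicity constant of $u$. We recover it in the Appendix.
\end{rmk}

\section{Estimates under a Lipschitz bound on the drift}\label{sec:est}

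Assume (MF) and (H0). Fix a solution $u$, and write $A,V,O$ for $A^u,V^u,O^u$. Throughout this section we suppose that, for some $\tau\in[0,T)$ and $K>0$,
\begin{equation}\label{boot}
|A|_\op\leq K\qquad\text{on }[\tau,T]\times(\R^d)^N .
\end{equation}
Suprema are taken over this set. The constants implied by $\lesssim$ depend only on $K,d,\sigma,T,L$ and $C_H$.

\subsection{The differentiated system}
Let $v^i\defeq D_iu^i$ and $b^i\defeq D_pH^i(x^i,v^i)$, and let $q^i$ be the gradient $Du^i$ with its $i$-th block replaced by zero. Let $P,Q,R$ be the block diagonal matrices whose $i$-th blocks are $D^2_{pp}H^i$, $D_x(D_pH^i)$, $D^2_{xx}H^i$, evaluated at $(x^i,v^i)$. Then $A=Dv$ and
\[
B\defeq Db=Q+PA=\Gamma+PO,\qquad\text{where }\Gamma\defeq Q+PV\text{ is block diagonal}.
\]
Note that $|V|_\op\leq|A|_\op$ and $|O|_\op\leq2|A|_\op$. By \eqref{boot} and (H0),
\begin{equation}\label{coef}
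|B|_\op,\ |\Gamma|_\op,\ |P_j|,\ |DP_j|\ \leq\ K'\defeq C_H(1+K).
\end{equation}
Introduce the operator
\[
\G\defeq\de_t+\tr\bigl((\sigma\I+\beta\J)D^2\bigr)-b\cdot D,
\]
acting componentwise. System \eqref{NS} expresses $\de_tu^i$ as a function with bounded continuous first and second space derivatives. So we may differentiate it twice, and $Du^i$ and $D^2u^i$ are regular. One derivative gives
\begin{equation}\label{eq:Du}
\G D_ku^i=\delta_{ik}D_xH^i(x^i,v^i)-D_kf^i+(B^\trn q^i)_k,\qquad (B^\trn q^i)_k=\Gamma_k^\trn q^i_k+(PO_{\bullet k})^\trn q^i .
\end{equation}
Since $q^i_i=0$, the case $k=i$ reads
\begin{equation}\label{eq:v}
\G v^i=D_xH^i(x^i,v^i)-D_if^i+r^i,\qquad r^i\defeq(PO_{\bullet i})^\trn q^i .
\end{equation}
Let $r=(r^i)_{1\leq i\leq N}$ and $E\defeq Dr$. As $D(\G v)=\G A-AB$, a second derivative gives the Riccati equation
\begin{equation}\label{eq:A}
\G A=AB+Q^\trn A+R-A^f+E .
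\end{equation}
Because $V$ and $P$ are symmetric,
\[
AB+Q^\trn A=(V\Gamma+Q^\trn V)+(\Gamma^\trn O+O\Gamma)+OPO .
\]
The first bracket is block diagonal, and the second has zero diagonal blocks. Hence, if $U$ denotes the block diagonal part of $OPO+E$, equation \eqref{eq:A} splits into
\begin{align}
\label{eq:V}\G V&=V\Gamma+Q^\trn V+R-V^f+U,\\
\label{eq:O}\G O&=\Gamma^\trn O+O\Gamma+OPO-O^f+E-U .
\end{align}
As for the data, set $\eta_k\defeq\bigl(\sum_{i}\norm{DO^g_{ik}}^2\bigr)^{1/2}$. Then (MF) gives, for $h\in\{f,g\}$ and all $k$,
\begin{equation}\label{data}
\sum_{i}\norm{O^h_{ik}}^2\leq\frac{L^2}N,\qquad |O^h|\leq L,\qquad |A^h|_\op\leq2L,\qquad\sum_j\eta_j^2\leq L^2 .
\end{equation}

\subsection{A gradient estimate for linear systems}
The drift $b$ is bounded and continuous, together with $Db$ and $D^2b$. Given a Brownian motion $W$ in $\R^{Nd}$, let $X=X^{t,x}$ solve
\[
\di X_s=-b(s,X_s)\,\di s+\sqrt{2(\sigma\I+\beta\J)}\,\di W_s,\qquad X_t=x,
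\]
and set $\Pi_{t,s}\phi(x)\defeq\E\,\phi(X^{t,x}_s)$. We use three standard facts \cite[Chapter~5]{F}. First, the flow is differentiable, and $Z_s\defeq D_xX_s$ solves $\dot Z_s=-B(s,X_s)Z_s$ with $Z_t=\I$. Second, for $\phi\in C^2_b$, the map $(t,x)\mapsto\Pi_{t,s}\phi(x)$ is regular on $\{t\leq s\}$ and is annihilated by $\G$. Third, every regular $w$ satisfies Dynkin's formula
\begin{equation}\label{dynkin}
w(t)=\Pi_{t,s}w(s)-\int_t^s\Pi_{t,s'}\,\G w(s')\,\di s',\qquad t\leq s.
\end{equation}
Also, since $\J\geq0$, the chain rule gives
\begin{equation}\label{cdc}
\G|w|^2\geq2w\cdot\G w+2\sigma|Dw|^2 .
\end{equation}

\begin{lem}\label{lem:lin}
Let $w$ be a regular map with values in a Euclidean space of any dimension. If $|\G w|\lesssim|w|+a$ for some number $a\geq0$, then
\[
\norm{w}\lesssim\norm{w(T)}+a\qquad\text{and}\qquad\norm{w}_1\lesssim\norm{w(T)}_1+a .
\]
\end{lem}

\begin{proof}
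The first bound follows from \eqref{dynkin} with $s=T$ and Gronwall's lemma.

For the second, let $\phi\in C^2_b$ be vector-valued. We have $D\Pi_{t,s}\phi=\E[D\phi(X_s)Z_s]$ and $|Z_s|_\op\leq e^{K'T}$, so
\begin{equation}\label{comm}
|D\Pi_{t,s}\phi|^2\leq e^{2K'T}\,\Pi_{t,s}|D\phi|^2 .
\end{equation}
Fix $s$ and let $z(t)\defeq\Pi_{t,s}\phi$, so that $\G z=0$ and $z(t)=\Pi_{t,s'}z(s')$ for $t\leq s'\leq s$. Apply \eqref{dynkin} to $|z|^2$, and then use \eqref{cdc} and \eqref{comm}:
\begin{equation}\label{rev}
\norm{\phi}^2\geq2\sigma\int_t^s\Pi_{t,s'}|Dz(s')|^2\,\di s'\geq2\sigma(s-t)\,e^{-2K'T}\,|D\Pi_{t,s}\phi|^2 .
\end{equation}
Now differentiate \eqref{dynkin} with $s=T$, using \eqref{comm} for the first term and \eqref{rev} under the integral. This yields
\[
\norm{Dw}\leq e^{K'T}\bigl(\norm{Dw(T)}+\sqrt{2T/\sigma}\,\norm{\G w}\bigr).
\]
More precisely, since $\G w$ is only continuous, we first mollify it in space. This does not increase $\norm{\G w}$, and the right-hand side of \eqref{dynkin} converges to $w$ pointwise and boundedly, so the gradient bound passes to the weak limit. Finally, $\norm{\G w}\lesssim\norm{w(T)}+a$ by the first bound.
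\end{proof}

\subsection{The error terms}

\begin{prop}[Smallness of the errors]\label{prop:err}
There is $N_K$, depending only on $K,d,\sigma,T,L$ and $C_H$, such that
\[
\norm{r}+\norm{E}+\norm{U}\lesssim N^{-1/2}\qquad\text{for }N\geq N_K .
\]
\end{prop}

\begin{proof}
By \eqref{eq:Du}, $\G q^i$ is the vector $B^\trn q^i-Df^i$ with its $i$-th block replaced by zero. So (MF) gives $|\G q^i|\leq K'|q^i|+LN^{-1/2}$ and $\norm{q^i(T)}_1\leq2LN^{-1/2}$. We apply Lemma~\ref{lem:lin}, and note that the entries of $O_{i\bullet}$ are, apart from zeros, among those of $Dq^i$:
\begin{equation}\label{q}
\norm{O_{i\bullet}}\leq\norm{q^i}_1\lesssim N^{-1/2}.
\end{equation}
Recall that $r^i=(PO_{\bullet i})^\trn q^i$ and $U_i=O_{i\bullet}PO_{\bullet i}+D_ir^i$, with $P$ block diagonal. By \eqref{coef}, \eqref{q} and the product rule, at every point
\begin{equation}\label{r}
|r^i|+|Dr^i|+|U_i|\lesssim N^{-1/2}\bigl(|O_{\bullet i}|+|DO_{\bullet i}|\bigr).
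\end{equation}
We square, sum over $i$, and only then take suprema. The result is
\begin{equation}\label{rO}
\norm{r}+\norm{E}+\norm{U}\lesssim N^{-1/2}\norm{O}_1 .
\end{equation}
Since $\Gamma$ and $OP$ are bounded in operator norm, \eqref{eq:O} and \eqref{data} now give $|\G O|\lesssim|O|+1+N^{-1/2}\norm{O}_1$ and $\norm{O(T)}_1\leq2L$. By Lemma~\ref{lem:lin},
\[
\norm{O}_1\lesssim1+N^{-1/2}\norm{O}_1 .
\]
As $\norm{O}_1$ is finite, it follows that $\norm{O}_1\lesssim1$ for large $N$. We conclude by \eqref{rO}.
\end{proof}

\subsection{Derivatives of the value functions}

\begin{prop}[Estimates on columns and entries]\label{prop:der}
For $N\geq N_K$, estimates \eqref{est1} and \eqref{est2} hold on $[\tau,T]\times(\R^d)^N$ with $C\lesssim1$. Moreover, $\sum_{i\neq k}\norm{O_{ik}}^2\lesssim1$.
\end{prop}

\begin{proof}
\emph{Columns of $O$.} The $k$-th block column of \eqref{eq:O} is
\[
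\G O_{\bullet k}=(\Gamma^\trn+OP)O_{\bullet k}+O_{\bullet k}\Gamma_k+(E-U-O^f)_{\bullet k}.
\]
By \eqref{data} and Proposition~\ref{prop:err}, $|\G O_{\bullet k}|\lesssim|O_{\bullet k}|+N^{-1/2}$. Lemma~\ref{lem:lin} gives
\begin{equation}\label{col}
\norm{O_{\bullet k}}\lesssim N^{-1/2},\qquad\norm{O_{\bullet k}}_1\lesssim N^{-1/2}+\eta_k .
\end{equation}
The first inequality bounds the middle term of \eqref{est1}.

\emph{Blocks of $Du^i$.} By \eqref{q} and \eqref{col}, $|(PO_{\bullet k})^\trn q^i|\lesssim N^{-1}$. So \eqref{eq:Du} and (MF) give $|\G D_ku^i|\lesssim|D_ku^i|+\delta_{ik}+N^{-1}$. By Lemma~\ref{lem:lin},
\[
\norm{D_ku^i}\lesssim\delta_{ik}+N^{-1},\qquad\norm{D(D_ku^i)}\lesssim\norm{D(D_kg^i)}+\delta_{ik}+N^{-1}.
\]
The first inequality bounds the first terms of \eqref{est1} and \eqref{est2}. Now square the second one and use (MF). Summing over $k\neq i$ bounds the last term of \eqref{est1}, and summing over $i$ bounds the middle term of \eqref{est2}.

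\emph{Blocks of $O$.} For $i\neq k$, equation \eqref{eq:O} reads
\[
\G O_{ik}=\Gamma_i^\trn O_{ik}+O_{ik}\Gamma_k+O_{i\bullet}PO_{\bullet k}-O^f_{ik}+D_kr^i .
\]
By \eqref{q}, \eqref{r} and \eqref{col}, $|O_{i\bullet}PO_{\bullet k}|+|D_kr^i|\lesssim N^{-1}+N^{-1/2}\eta_i$. Lemma~\ref{lem:lin} gives
\[
\norm{O_{ik}}_1\lesssim\norm{O^g_{ik}}_1+\norm{O^f_{ik}}+N^{-1}+N^{-1/2}\eta_i .
\]
Hence $\sum_{i\neq k}\norm{O_{ik}}_1^2\lesssim1$ by \eqref{data}. This bounds the last term of \eqref{est2} and proves the final claim.
\end{proof}

\section{The two semimonotone cases}\label{sec:close}

We now assume the hypotheses of Theorem~\ref{thm:main}, and show that \eqref{boot} improves itself for a suitable structural $K$. We keep the notation of Section~\ref{sec:est}. The first lemma is needed only in the \Ls case.

\begin{lem}[Diagonal bound]\label{lem:diag}
If \eqref{boot} holds and $\norm{r}+\norm{U}\leq1$, then $|\Gamma|_\op\leq C_H(1+\ell+C_H\ell^2/\sigma)$ on $[\tau,T]\times(\R^d)^N$.
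\end{lem}

\begin{proof}
By \eqref{eq:v}, $|\G v^i|\leq c_0$, so $|v^i|\leq L+c_0T$ by \eqref{dynkin}. Apply \eqref{dynkin} to $|v^i|^2$, and use \eqref{cdc} and $|V_i|\leq|Dv^i|$:
\[
2\sigma\int_t^T\Pi_{t,s}|V_i(s)|^2\,\di s\leq L^2+2c_0T(L+c_0T)\leq\ell^2 .
\]
By \eqref{eq:V}, $|\G V_i|\leq C_H(1+|V_i|)^2+L+1\leq2C_H|V_i|^2+2c_0$. Then \eqref{dynkin} yields $|V_i|\leq\ell+C_H\ell^2/\sigma$. It remains to note that $|\Gamma_i|\leq C_H(1+|V_i|)$.
\end{proof}

Next we fix the constants. By \eqref{small}, there is a structural $\eps\in(0,1]$ such that $T\theta<\lambda$, where
\[
\bar M_f\defeq M_f+2\eps,\qquad\bar M_g\defeq M_g+4L^2\eps,\qquad\theta\defeq(\bar M_g+T\bar M_f)e^{2\gamma T}.
\]
For $t\in[0,T]$, set
\[
n(t)\defeq\frac{\lambda\theta e^{-2\gamma t}}{\lambda-(T-t)\theta},\qquad m(t)\defeq n(t)-t\bar M_fe^{2\gamma(T-t)},\qquad\mu\defeq\frac{\lambda\theta}{\lambda-T\theta}.
\]
Then $0\leq m\leq n\leq\mu$, $m(T)=\bar M_g$ and
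\begin{equation}\label{ode}
-m'=2\gamma m+\lambda^{-1}e^{2\gamma t}n^2+\bar M_fe^{2\gamma(T-t)}\geq2\gamma m+\lambda^{-1}m^2+\bar M_f .
\end{equation}
Finally, let
\begin{equation}\label{K}
c\defeq2C_H+(C_H+2L+1)^2,\qquad K\defeq2\max\bigl\{2L,\ (2+\mu)e^{cT}/\eps\bigr\}.
\end{equation}

\begin{prop}[Improvement of the Lipschitz bound]\label{prop:imp}
Let $K$ be given by \eqref{K}. There is a structural $N_*\geq N_K$ such that, if $N\geq N_*$ and \eqref{boot} holds for some $\tau\in[0,T)$, then
\[
|A|_\op\leq K/2\qquad\text{and}\qquad S\geq-\mu\I\qquad\text{on }[\tau,T]\times(\R^d)^N,
\]
where $S\defeq A$ in the \Ds case and $S\defeq O$ in the \Ls case.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:err}, we can choose $N_*$ so that $\norm{r}+\norm{E}+\norm{U}\leq\eps$.

For a regular matrix field $\Phi$, define $\M\Phi\defeq\G\Phi-\Phi B-B^\trn\Phi$. This operator obeys a maximum principle:
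\begin{equation}\label{mp}
\M\Phi\leq0\ \text{ and }\ \Phi(T)\geq0\quad\implies\quad\Phi\geq0 .
\end{equation}
Indeed, $\xi_s\defeq Z_s\xi$ is bounded and solves $\dot\xi_s=-B(s,X_s)\xi_s$, so It\^o's formula gives
\[
\xi\cdot\Phi(t,x)\xi=\E\Bigl[\xi_T\cdot\Phi(T,X_T)\xi_T-\int_t^T\xi_s\cdot(\M\Phi)(s,X_s)\xi_s\,\di s\Bigr].
\]
We shall apply \eqref{mp} to
\[
\Phi\defeq S+m(t)\I-\eps e^{-c(T-t)}A^\trn A .
\]
The semimonotonicity of $g$ and \eqref{data} give $\Phi(T)\geq(-M_g+\bar M_g-4L^2\eps)\I=0$. To estimate $\M\Phi$, fix a unit vector $\xi$. Set $\zeta\defeq B\xi$ in the \Ds case and $\zeta\defeq PO\xi$ in the \Ls case.

\emph{The first term.} Since $B=Q+PA=\Gamma+PO$, equations \eqref{eq:A} and \eqref{eq:O} become
\[
\M A=R-A^\trn PA-A^f+E,\qquad\M O=-O^\trn PO-O^f+E-U .
\]
In the \Ds case, write (H1) for the increment $s(\xi^i,(A\xi)^i)$ at the point $(x^i,v^i)$, divide by $s^2$, let $s\to0$ and sum over $i$. The mixed derivatives cancel on the left, leaving $\xi\cdot(A^\trn PA-R)\xi\geq\lambda|\zeta|^2$. In the \Ls case, $0\leq P\leq C_H\I$ implies $P\geq\lambda P^2$, so $\xi\cdot O^\trn PO\xi\geq\lambda|\zeta|^2$. In both cases, the semimonotonicity of $f$ gives
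\[
\xi\cdot(\M S)\xi\leq-\lambda|\zeta|^2+M_f+\eps .
\]

\emph{The second term.} We have $|B\xi|\leq|\zeta|+\gamma$. This is trivial in the \Ds case, and follows from Lemma~\ref{lem:diag} in the \Ls case. Therefore
\[
\xi\cdot\M(m\I)\xi=m'-2m\,\xi\cdot B\xi\leq m'+2\gamma m+\lambda^{-1}m^2+\lambda|\zeta|^2 .
\]

\emph{The third term.} By \eqref{cdc}, \eqref{eq:A}, \eqref{data} and the choice of $c$,
\[
\xi\cdot\M(A^\trn A)\xi=\G|A\xi|^2-2A\xi\cdot AB\xi\geq2A\xi\cdot(Q^\trn A+R-A^f+E)\xi\geq-c|A\xi|^2-1 .
\]
It follows that $\xi\cdot\M\bigl(-\eps e^{-c(T-t)}A^\trn A\bigr)\xi\leq\eps$.

Adding the three bounds and using \eqref{ode}, we obtain
\[
\xi\cdot(\M\Phi)\xi\leq m'+2\gamma m+\lambda^{-1}m^2+M_f+2\eps\leq0 .
\]
So $\Phi\geq0$ by \eqref{mp}, and in particular $S\geq-\mu\I$. Since $|S|_\op\leq2|A|_\op$, we also get
\[
\eps e^{-cT}|A|_\op^2\leq2|A|_\op+\mu .
\]
Hence $|A|_\op\leq(2+\mu)e^{cT}/\eps\leq K/2$.
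\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $N_*$ as in Proposition~\ref{prop:imp}, and let $N\geq N_*$. The function $\alpha(t)\defeq\sup_x|A(t,x)|_\op$ is continuous, because $D^2u$ is uniformly continuous, and $\alpha(T)\leq2L<K$. So there is a smallest $\tau\in[0,T)$ such that $\alpha\leq K$ on $[\tau,T]$. Proposition~\ref{prop:imp} gives $\alpha(\tau)\leq K/2$, which by continuity forces $\tau=0$. Estimates \eqref{est1} and \eqref{est2} now follow from Proposition~\ref{prop:der}.

In the \Ds case $A\geq-\mu\I$, so $u(t,\cdot)$ is $\mu$-\Ds semimonotone. In the \Ls case, \eqref{ftc}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:der} give
\[
\Lop[u(t,\cdot)](x,y)\geq-\Bigl(\sum_{i\neq k}\norm{O_{ik}}^2\Bigr)^{1/2}|x-y|^2\geq-C|x-y|^2 .\qedhere
\]
\end{proof}

\appendix

\section{The size of the semimonotonicity constant}

This appendix is not used in the proof of Theorem~\ref{thm:main}. In the \Ds case, that proof gave the explicit semimonotonicity constant $\mu$. In the \Ls case it gave $O\geq-\mu\I$, which cannot simply be inserted in \eqref{ftc}, because the rows of $O$ are evaluated there at different points. An explicit constant follows from the Lasry--Lions computation, in the form used in \cite[Proposition~6.3]{CR}.

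\begin{prop}\label{prop:LL}
In the \Ls case of Theorem~\ref{thm:main}, let $N\geq N_*$ and let $\omega\geq0$ satisfy $B\geq-\omega\I$ everywhere; for example, $\omega=K'$. Then $u(t,\cdot)$ is \Ls semimonotone with constant $e^{2\omega T}(M_g+TM_f+CN^{-1/2})$, where $C$ is structural.
\end{prop}

\begin{proof}
Let $X=X^{t,x}$ and $Y=X^{t,y}$ be driven by the same noise, so that $|X_s-Y_s|\leq e^{\omega T}|x-y|$. Let $\G_2$ be the sum of $\de_t$ and the generator of $(X,Y)$. Fix $i$, write $z=(y^{-i},x^i)$, and omit the time variable. The process $(Y^{-i},X^i)$ has the same martingale part as $X$, so \eqref{NS} gives
\begin{align*}
\G_2[u^i(x)]&=H^i(x^i,v^i(x))-b^i(x)\cdot v^i(x)-f^i(x),\\
\G_2[u^i(z)]&=H^i(x^i,v^i(z))-b^i(x)\cdot v^i(z)-f^i(z)+\rho^i(x,y),
\end{align*}
where $\rho^i(x,y)\defeq(b(z)-b(y))\cdot q^i(z)$. The convex function $p\mapsto H^i(x^i,p)-b^i(x)\cdot p$ is minimal at $v^i(x)$. Subtract the two lines, add the result with $x$ and $y$ exchanged, and sum over $i$:
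\[
\G_2\Lop[u]\leq-\Lop[f]-\sum_i\bigl(\rho^i(x,y)+\rho^i(y,x)\bigr).
\]
With $z^i_s=y^i+s(x^i-y^i)$, we have
\[
\rho^i(x,y)=\int_0^1q^i(y^{-i},x^i)\cdot(PO_{\bullet i})(y^{-i},z^i_s)\,(x^i-y^i)\,\di s .
\]
The quantity $-\rho^i(y,x)$ is the same integral, with $q^i$ evaluated at $(x^{-i},y^i)$ and $PO_{\bullet i}$ at $(x^{-i},z^i_s)$. Both points have moved by at most $|x-y|$. By \eqref{coef}, \eqref{data}, \eqref{q} and \eqref{col},
\[
\sum_i|\rho^i(x,y)+\rho^i(y,x)|\lesssim|x-y|\sum_i\norm{q^i}_1\norm{O_{\bullet i}}_1|x^i-y^i|\lesssim N^{-1/2}|x-y|^2 .
\]
Thus $\G_2\Lop[u]\leq(M_f+CN^{-1/2})|x-y|^2$, while $\Lop[g]\geq-M_g|x-y|^2$. It\^o's formula along $(X,Y)$ on $[t,T]$ concludes the proof.
\end{proof}

\begin{rmk}
Let $H^i=\frac12|p|^2$, so that $P=\I$ and $\lambda\leq1$. Suppose that the left-hand side of \eqref{small} is at most $\lambda/6$. We may then choose $\eps$ with $T\theta\leq\lambda/3$, which gives $\mu\leq1/(2T)$. In the \Ls case, $B=\Gamma+O\geq-(\gamma+\mu)\I$, so the constant in Proposition~\ref{prop:LL} is at most $e/(6T)+C'N^{-1/2}$, with $C'$ structural. In both cases, therefore, $u(t,\cdot)$ is semimonotone with constant $1/(2T)$ for large $N$, as in \cite[Sections~5 and~6]{CR}.
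\end{rmk}

\end{document}
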